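\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Sf}{{\sf S}}
\newcommand{\Xs}{{\mathfrak X}_\zeta^{\vec s}}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wmu}{\widetilde{\mu}}

\begin{document}

\title[Parabolic product flows via a fourth moment]{On ergodic averages for parabolic product flows: a proof by the fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bufetov and Solomyak: ergodic integrals for the product of a typical substitution suspension flow with an arbitrary ergodic flow converge at a power rate. Matrix Riesz products and the Erd\H{o}s--Kahane argument are replaced by one fourth moment estimate, which comes from a telescoping sum. Irreducibility of the characteristic polynomial is not needed.
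\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Suspension flows over substitutions are among the simplest parabolic systems. They are never mixing, but they are often weakly mixing \cite{CS}, and one may then ask for a rate. Answering a question of Chaika, Bufetov and Solomyak \cite{BS18} obtained a power rate for almost every piecewise-constant roof function, provided that the substitution matrix has irreducible characteristic polynomial and a second expanding eigenvalue. The purpose of this note is to prove their theorem in a simpler way.

We first fix the setting; see \cite{Queff} for background. Let $\zeta$ be a substitution on $\Ak=\{1,\ldots,m\}$. For a word $w$, write $|w|$ for its length and $\vec\ell(w)\in\Z^m$ for its {\em population vector}, which counts the occurrences of each letter. The {\em substitution matrix} $\Sf$ is determined by $\vec\ell(\zeta(w))=\Sf\,\vec\ell(w)$. We suppose that $\zeta$ is {\em primitive}, so that $\Sf$ has a strictly positive power, and list the eigenvalues of $\Sf$ as
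$$
\theta=\theta_1>|\theta_2|\ge\cdots\ge|\theta_m|.
$$
Subwords of the words $\zeta^n(a)$ are called {\em admissible}, and $X_\zeta\subset\Ak^\Z$ is the set of sequences all of whose finite subwords are admissible. The shift on $X_\zeta$ is minimal and has exactly one invariant probability measure $\mu$. The measures of the cylinders $[a]=\{x:x_0=a\}$ form a Perron--Frobenius eigenvector $\vec\mu$ of $\Sf$.

Each $\vec s$ in the simplex $\Delta^{m-1}=\{\vec s:\ s_a>0,\ \sum_a s_a=1\}$ defines a suspension flow $h_t$ over the shift, acting on
$$
\Xs=\{(x,t):\ x\in X_\zeta,\ 0\le t<s_{x_0}\}
$$
and preserving the normalized restriction $\wmu$ of $\mu\times{\rm Leb}$. A function on $\Xs$ is {\em Lip-cylindrical} if $f(x,t)=\psi_{x_0}(t)$, where each $\psi_a$ is Lipschitz on $[0,s_a]$. We put $\|f\|_L=\max_a\bigl(\|\psi_a\|_\infty+{\rm Lip}(\psi_a)\bigr)$. For any measure-preserving flow, the {\em spectral measure} $\sig_f$ of an $L^2$ function $f$ is given by $\langle f\circ h_t,f\rangle=\int e^{2\pi i\om t}\,d\sig_f(\om)$.

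\begin{theorem}\label{th-prod}
Let $\zeta$ be a primitive substitution with $|\theta_2|>1$. There is $\alpha=\alpha(\zeta)>0$ such that for Lebesgue-almost every $\vec s\in\Delta^{m-1}$ the following holds, with a constant $C=C(\zeta,\vec s)$. If $f$ is Lip-cylindrical with $\int f\,d\wmu=0$, if $(Y,H_t,\nu)$ is any probability-preserving flow, and if $g\in L^2(Y,\nu)$, then
$$
\left|\int_0^R\bigl\langle (f\otimes g)\circ(h_t\times H_t),\,f\otimes g\bigr\rangle\,dt\right|\le C\,\|f\|_L^2\,\|g\|_2^2\,R^{1-\alpha},\qquad R>0.
$$
\end{theorem}

\begin{theorem}\label{th-holder}
Let $\zeta$ be as in Theorem~\ref{th-prod}. There is $\gamma=\gamma(\zeta)>0$ such that for almost every $\vec s\in\Delta^{m-1}$, some $r_0=r_0(\zeta,\vec s)>0$, and every Lip-cylindrical $f$ of mean zero,
$$
\sig_f([\om-r,\om+r])\le\|f\|_L^2\,r^\gamma\qquad\mbox{for all }\om\in\R\mbox{ and }0<r\le r_0.
$$
\end{theorem}

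These statements contain Theorems 1.1 and 1.2 of \cite{BS18}, where the characteristic polynomial of $\Sf$ is also assumed to be irreducible. We derive both from a bound on the {\em twisted ergodic integrals}
$$
S_R^{(y)}(f,\om)=\int_0^R e^{-2\pi i\om t}f(h_ty)\,dt .
$$

\begin{theorem}\label{th-twist}
Let $\zeta$ be as in Theorem~\ref{th-prod}. There is $\alpha=\alpha(\zeta)>0$ such that for almost every $\vec s\in\Delta^{m-1}$, some $C=C(\zeta,\vec s)$, and every Lip-cylindrical $f$ of mean zero,
\begin{equation}\label{twist}
|S_R^{(y)}(f,\om)|\le C\,\|f\|_L\,R^{1-\alpha}\qquad\mbox{for all }y\in\Xs,\ \om\in\R,\ R>0.
\end{equation}
\end{theorem}

The proof in \cite{BS18}, which builds on \cite{BS14}, has two main steps. First, matrix Riesz products and return words are used to bound the twisted integrals in terms of the distances from the vectors $(\Sf^t)^n\om\vec s$ to a lattice. Second, the Erd\H{o}s--Kahane argument is used to cover the set of those $\vec s$ for which most of these distances are small. Following an idea of Forni \cite{Forni}, Bufetov and Solomyak \cite{BS21} later simplified the second step considerably by putting it in vector form. The same two steps underlie the recent work \cite{MMS} on Salem substitutions.

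Our proof uses neither step. We regard the exponential sum attached to a word $w$ as a trigonometric polynomial in the $m$ variables $\om\vec s$. Its fourth moment counts additive quadruples among the population vectors of the prefixes of $w$, and is trivially at most $|w|^3$. A telescoping sum shows that these quadruples form a porous set, which improves the bound to $O(|w|^{3-\delta})$. Any such power saving suffices for the Borel--Cantelli lemma. Apart from the facts recalled above, we quote only the Perron--Frobenius and spectral theorems. The Erd\H{o}s--Kahane method gives in addition a bound for the Hausdorff dimension of the exceptional set \cite[Theorem 4.2]{BS14}, which we do not recover.

Several ideas are borrowed. Power savings for the number of additive quadruples were obtained by induction on scales, for Ahlfors--David regular sets, by Dyatlov and Zahl \cite{DZ} and by Cladek and Tao \cite{CT}. The passage from a moment estimate to a bound that holds for almost all values of some variables, uniformly in the others, is familiar from the metric theory of Weyl sums; see Wooley \cite{Wooley}. Lemma~\ref{lem-osc} is a simple form of the discrepancy estimates of Dumont and Thomas \cite{DT} and Adamczewski \cite{Adam}. The deduction of Theorem~\ref{th-holder} from \eqref{twist} goes back to Hof \cite{Hof}, and the separate treatment of very small and very large frequencies follows \cite{BS18}. Everything we need from these sources is proved below.

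We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with $C$ depending only on $\zeta$, and $A\asymp B$ if $A\lesssim B\lesssim A$. In $\lesssim_{\vec s}$ the constant may also depend on $\vec s$.

\section{Proof of Theorems~\ref{th-prod} and \ref{th-holder} assuming Theorem~\ref{th-twist}}

By Fubini's theorem, the integral in Theorem~\ref{th-prod} equals
$$
\int_0^R\langle f\circ h_t,f\rangle\int_\R e^{2\pi i\om t}\,d\sig_g(\om)\,dt=\int_\R\bigl\langle S_R^{(\cdot)}(f,-\om),f\bigr\rangle\,d\sig_g(\om).
$$
Since $\sig_g(\R)=\|g\|_2^2$ and $\|f\|_\infty\le\|f\|_L$, Theorem~\ref{th-prod} follows from \eqref{twist}.

For Theorem~\ref{th-holder}, take $R=1/(2r)$. The spectral theorem gives
$$
\bigl\|S_R^{(\cdot)}(f,\om)\bigr\|_2^2=\int_\R\Bigl(\frac{\sin\pi R(\eta-\om)}{\pi(\eta-\om)}\Bigr)^2d\sig_f(\eta)\ \ge\ \frac{4R^2}{\pi^2}\,\sig_f([\om-r,\om+r]).
$$
Hence $\sig_f([\om-r,\om+r])\le(\pi C/2)^2\|f\|_L^2(2r)^{2\alpha}$. This gives the claim with $\gamma=\alpha$, once $r_0$ is small enough to absorb the constant. \qed

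\medskip

To prove Theorem~\ref{th-twist}, we attach to a word $w=w_0w_1\ldots w_{|w|-1}$ and a letter $a$ the trigonometric polynomial
$$
\Phi_a(w,\xi)=\sum_{j:\ w_j=a}\exp\bigl(-2\pi i\,\langle\vec\ell(w_0\ldots w_{j-1}),\xi\rangle\bigr),\qquad\xi\in\R^m .
$$
The main step is the following estimate.

\begin{prop}\label{prop-main}
There is $\eps=\eps(\zeta)\in(0,1)$ such that for almost every $\vec s\in\Delta^{m-1}$, all $n\ge n_0(\vec s)$, and all $a,b\in\Ak$,
$$
|\Phi_a(\zeta^n(b),\om\vec s)|\le\theta^{(1-\eps)n}\qquad\mbox{whenever }\ \theta^{-\eps n}\le|\om|\le\theta^{\eps n}.
$$
\end{prop}

Section~\ref{sec-twist} relates these polynomials to twisted integrals, Section~\ref{sec-main} proves the proposition, and Section~\ref{sec-glue} adds the remaining frequencies.

\section{Twisted ergodic integrals and exponential sums}\label{sec-twist}

Call the words $\zeta^n(b)$, $b\in\Ak$, the {\em $n$-blocks}. Fix $\kappa\in(0,1)$ with $|\theta_2|<\theta^{1-\kappa}$. By the Perron--Frobenius theorem there are constants $c_b>0$ such that
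\begin{equation}\label{PF}
\vec\ell(\zeta^n(b))=c_b\,\theta^n\vec\mu+O(\theta^{(1-\kappa)n});\qquad\mbox{in particular, }\ |\zeta^n(b)|\asymp\theta^n .
\end{equation}
By primitivity, an admissible word occurs in $\zeta^k(a)=\zeta^n(\zeta^{k-n}(a))$ for all large $k$. Thus, {\em for every $n$, every admissible word is a subword of a concatenation of $n$-blocks.}

Let $f$ be Lip-cylindrical. If $x_0x_1\ldots$ begins with $w$, then the orbit of $(x,0)$ runs through $w$ in time $\langle\vec\ell(w),\vec s\rangle\le|w|$. Integrating letter by letter, we see that the twisted integral over this piece of orbit is
\begin{equation}\label{word}
I(w,\om):=\sum_{a\in\Ak}\widehat\psi_a(\om)\,\Phi_a(w,\om\vec s),\qquad\mbox{where }\ \widehat\psi_a(\om)=\int_0^{s_a}e^{-2\pi i\om t}\psi_a(t)\,dt .
\end{equation}
The trivial bound and an integration by parts give
\begin{equation}\label{psi}
|\widehat\psi_a(\om)|\le\|f\|_L\min\{1,|\om|^{-1}\}.
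\end{equation}

Now cut an arbitrary orbit segment of length $R$ along $n$-blocks. We get $\lesssim_{\vec s}R\theta^{-n}$ complete blocks and at most two incomplete ones, of duration $\lesssim\theta^n$. A complete block $w$ contributes $I(w,\om)$ times a factor of modulus one. Therefore, for all $n\ge0$ and all $y$, $\om$, $R$,
\begin{equation}\label{cut}
|S_R^{(y)}(f,\om)|\lesssim_{\vec s}R\,\theta^{-n}\max_{b\in\Ak}|I(\zeta^n(b),\om)|+\theta^n\|f\|_L .
\end{equation}

\section{Proof of Proposition~\ref{prop-main}}\label{sec-main}

\subsection{Preliminary considerations}
Choose a nonzero $\vec u\in\C^m$ with $\Sf^t\vec u=\theta_2\vec u$, and put
$$
\phi(w)=\sum_{a\in\Ak}u_a\,\vec\ell(w)_a,\qquad\beta=\log_\theta|\theta_2|\in(0,1).
$$
Then $\phi$ is additive under concatenation, and $\phi(\zeta(w))=\theta_2\,\phi(w)$.

\begin{lemma}\label{lem-osc}
There are $C_0,c_0,M_0>0$, depending only on $\zeta$, such that for every admissible word $w$:

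{\bf (i)} $|\phi(w)|\le C_0|w|^\beta$;

{\bf (ii)} if $|w|\ge M_0$, then $w$ has a subword $v$ with $|\phi(v)|\ge c_0|w|^\beta$.
\end{lemma}

\begin{proof}
(i) Let $D_n$ be the maximum of $|\phi|$ over the prefixes of $n$-blocks. A prefix of an $(n+1)$-block has the form $\zeta(v)v'$, where $v$ is a prefix of an $n$-block and $v'$ is a prefix of a $1$-block. So $D_{n+1}\le|\theta_2|D_n+D_1$, and $D_n\lesssim|\theta_2|^n$ because $|\theta_2|>1$. Take the least $n$ for which all $n$-blocks have length at least $|w|$. Then $\theta^n\lesssim|w|$, and $w$ lies within two consecutive $n$-blocks. Hence $|\phi(w)|\le4D_n\lesssim\theta^{\beta n}\lesssim|w|^\beta$.

(ii) Fix $a$ with $u_a\ne0$ and $k$ with $\Sf^k>0$, and set $M_0=2\max_b|\zeta^k(b)|$. Take the largest $n$ with $2\max_b|\zeta^{n+k}(b)|\le|w|$, so that $|w|\lesssim\theta^n$. Then $w$ contains a complete $(n+k)$-block, and this block contains $v=\zeta^n(a)$. Finally, $|\phi(v)|=|u_a|\,\theta^{\beta n}$.
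\end{proof}

\subsection{A porosity argument}
Fix $x\in X_\zeta$ and $k\in\Z$. Define $F:\Z\to\C$ by $F(0)=0$ and $F(p+1)-F(p)=\phi(x_p)$, and let
$$
G_k(p,q)=F(p)+F(q)-F(k)-F(p+q-k),\qquad(p,q)\in\Z^2 .
$$
If $G_k$ were small on a large square, then $F$ would be nearly linear along a long arithmetic progression, which Lemma~\ref{lem-osc} forbids. The next lemma makes this precise. A {\em square of side $L$} means a product of two sets of $L$ consecutive integers.

\begin{lemma}\label{lem-por}
There is an integer $K\ge2$, depending only on $\zeta$, with the following property. If a square of side $KL$, $L\ge1$, is divided into $K^2$ squares of side $L$, then at least one of them contains no zero of $G_k$.
\end{lemma}

\begin{proof}
Let $K=M^2$, where the integer $M\ge\max\{2,M_0\}$ will be chosen below. Let $J\times J'$ be the large square, and suppose that each small square contains a zero. By Lemma~\ref{lem-osc}(i), two values of $G_k$ on a small square differ by at most $4C_0L^\beta$. Hence
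$$
|G_k|\le4C_0L^\beta\quad\mbox{on }J\times J'.
$$
Apply Lemma~\ref{lem-osc}(ii) to the subword of $x$ occupying the first $ML$ positions of $J$. We obtain $p,\,p+d\in J$ with
$$
1\le d\le ML,\qquad|F(p+d)-F(p)|\ge c_0(ML)^\beta .
$$
Let $q=\min J'$ and $z=p+q-k$. The points $q+jd$ with $0\le j<M$ belong to $J'$, and telescoping gives
\begin{multline*}
\sum_{j=0}^{M-1}\bigl[G_k(p+d,\,q+jd)-G_k(p,\,q+jd)\bigr]\\
=M\bigl[F(p+d)-F(p)\bigr]-\bigl[F(z+Md)-F(z)\bigr].
\end{multline*}
Estimating the last bracket by Lemma~\ref{lem-osc}(i), we get
$$
Mc_0(ML)^\beta\le8MC_0L^\beta+C_0(M^2L)^\beta,\qquad\mbox{that is,}\qquad c_0\le C_0\bigl(8M^{-\beta}+M^{\beta-1}\bigr).
$$
Since $0<\beta<1$, this fails for a sufficiently large $M=M(\zeta)$.
\end{proof}

Define $\delta\in(0,1)$ by $K^{2-\delta}=K^2-1$.

\begin{lemma}\label{lem-four}
For every admissible word $w$ and every $a\in\Ak$,
$$
\int_{[0,1]^m}|\Phi_a(w,\xi)|^4\,d\xi\le K^2\,|w|^{3-\delta}.
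$$
\end{lemma}

\begin{proof}
Choose $x\in X_\zeta$ with $x_0x_1\ldots$ beginning with $w$, and write $P_j=\vec\ell(x_0\ldots x_{j-1})$. By orthogonality, the integral is at most the number of quadruples $0\le p,q,k,l<|w|$ with
$$
P_p+P_q=P_k+P_l .
$$
Summing the coordinates of this equation gives $l=p+q-k$. Pairing it with $\vec u$ then gives $G_k(p,q)=0$. Let $K^{n-1}<|w|\le K^n$. Applying Lemma~\ref{lem-por} with $L=K^{n-1},\ldots,K,1$ in turn, we find that $G_k$ has at most
$$
(K^2-1)^n=K^{(2-\delta)n}\le K^2|w|^{2-\delta}
$$
zeros in $[0,K^n)^2$. It remains to sum over the $|w|$ values of $k$.
\end{proof}

\subsection{Conclusion of the proof}
Let $\eps=\delta/(2m+5)$. Complex conjugation allows us to assume that $\om>0$. Fix $a,b,n$, and write $N=\theta^n$ and $\Phi=\Phi_a(\zeta^n(b),\cdot)$. Consider the relatively open set
$$
E=\bigl\{\vec s\in\Delta^{m-1}:\ |\Phi(\om\vec s)|>N^{1-\eps}\ \mbox{ for some }\om\in[N^{-\eps},N^\eps]\bigr\}.
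$$
We have $|\frac{d}{d\om}\Phi(\om\vec s)|\le2\pi|\zeta^n(b)|^2\lesssim N^2$. So for each $\vec s\in E$ the inequality $|\Phi(\om\vec s)|\ge\frac12N^{1-\eps}$ holds on a subinterval of $[N^{-\eps},2N^\eps]$ of length $\gtrsim N^{-1-\eps}$, and
$$
\int_0^{2N^\eps}|\Phi(\om\vec s)|^4\,\om^{m-1}\,d\om\ \gtrsim\ N^{4-4\eps}\cdot N^{-1-\eps}\cdot N^{-(m-1)\eps}=N^{3-(m+4)\eps}.
$$
Integrate this over $E$ with respect to the Lebesgue measure $d\lambda=ds_1\cdots ds_{m-1}$. In the coordinates $\xi=\om\vec s$ we have $d\xi=\om^{m-1}\,d\om\,d\lambda$. Since $\Phi$ is $\Z^m$-periodic, Lemma~\ref{lem-four} yields
$$
\lambda(E)\,N^{3-(m+4)\eps}\lesssim\int_{[0,2N^\eps]^m}|\Phi(\xi)|^4\,d\xi\lesssim N^{m\eps}\,N^{3-\delta}.
$$
Thus $\lambda(E)\lesssim N^{(2m+4)\eps-\delta}=\theta^{-\eps n}$. This is summable over $a,b,n$, and the Borel--Cantelli lemma completes the proof of Proposition~\ref{prop-main}. \qed

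\section{Proof of Theorem~\ref{th-twist}}\label{sec-glue}

Let $\vec s$ satisfy the conclusion of Proposition~\ref{prop-main}, and let $f$ have mean zero and $\|f\|_L=1$. We prove \eqref{twist} with $\alpha=\kappa\eps/4$. Since $|S_R^{(y)}(f,\om)|\le R$, we may assume that $R\ge\theta^{2n_0(\vec s)}$. Put
$$
n=\lfloor\tfrac12\log_\theta R\rfloor\ge n_0(\vec s),\qquad N=\theta^n\asymp R^{1/2}.
$$

Suppose first that $|\om|\ge N^{-\eps}$. Then $|I(\zeta^n(b),\om)|\lesssim N^{1-\eps}$ for all $b$, by \eqref{word} and \eqref{psi}. Indeed, for $|\om|\le N^\eps$ we use Proposition~\ref{prop-main}, and for $|\om|>N^\eps$ we use $|\widehat\psi_a(\om)|\le N^{-\eps}$ and $|\Phi_a|\lesssim N$. Now \eqref{cut} gives
$$
|S_R^{(y)}(f,\om)|\lesssim_{\vec s}RN^{-\eps}+N\lesssim R^{1-\eps/2}\le R^{1-\alpha}.
$$

Suppose next that $|\om|<N^{-\eps}$. Here we use shorter blocks. Let $k=\lfloor\eps n/2\rfloor$, so that $\theta^k\asymp R^{\eps/4}$ and $|\om|\le\theta^{-2k}$. The mean zero condition says that $\sum_a\widehat\psi_a(0)\,\mu([a])=0$. Hence, by \eqref{PF},
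$$
I(\zeta^k(b),0)=\sum_{a\in\Ak}\widehat\psi_a(0)\,\vec\ell(\zeta^k(b))_a=O(\theta^{(1-\kappa)k}).
$$
As $I(\zeta^k(b),\om)$ is a twisted integral over a time interval of length at most $|\zeta^k(b)|$, we also have
$$
|I(\zeta^k(b),\om)-I(\zeta^k(b),0)|\le2\pi|\om|\,|\zeta^k(b)|^2\lesssim1 .
$$
Applying \eqref{cut} with $k$ in place of $n$, we obtain
$$
|S_R^{(y)}(f,\om)|\lesssim_{\vec s}R\,\theta^{-\kappa k}+\theta^k\lesssim R^{1-\alpha}.
$$
This proves Theorem~\ref{th-twist}, and with it Theorems~\ref{th-prod} and \ref{th-holder}. \qed

\begin{thebibliography}{99}

\bibitem{Adam} B. Adamczewski, Symbolic discrepancy and self-similar dynamics, {\em Ann. Inst. Fourier} {\bf 54} (2004), 2201--2234.

\bibitem{BS14} A. I. Bufetov and B. Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, {\em Adv. Math.} {\bf 260} (2014), 84--129.

\bibitem{BS18} A. I. Bufetov and B. Solomyak, On ergodic averages for parabolic product flows, {\em Bull. Soc. Math. France} {\bf 146} (2018), 675--690; arXiv:1612.09142.

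\bibitem{BS21} A. I. Bufetov and B. Solomyak, H\"older regularity for the spectrum of translation flows, {\em J. \'Ec. polytech. Math.} {\bf 8} (2021), 279--310.

\bibitem{CT} L. Cladek and T. Tao, Additive energy of regular measures in one and higher dimensions, and the fractal uncertainty principle, {\em Ars Inven. Anal.} (2021); arXiv:2012.02747.

\bibitem{CS} A. Clark and L. Sadun, When size matters: subshifts and their related tiling spaces, {\em Ergodic Theory Dynam. Systems} {\bf 23} (2003), 1043--1057.

\bibitem{DT} J.-M. Dumont and A. Thomas, Syst\`emes de num\'eration et fonctions fractales relatifs aux substitutions, {\em Theoret. Comput. Sci.} {\bf 65} (1989), 153--169.

\bibitem{DZ} S. Dyatlov and J. Zahl, Spectral gaps, additive energy, and a fractal uncertainty principle, {\em Geom. Funct. Anal.} {\bf 26} (2016), 1011--1094.

\bibitem{Forni} G. Forni, Twisted translation flows and effective weak mixing, {\em J. Eur. Math. Soc.} {\bf 24} (2022), 4225--4276.

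\bibitem{Hof} A. Hof, On scaling in relation to singular spectra, {\em Comm. Math. Phys.} {\bf 184} (1997), 567--577.

\bibitem{MMS} J. Marshall-Maldonado and B. Solomyak, Quantitative weak mixing for typical Salem substitution suspension flows, preprint (2026), arXiv:2601.15035.

\bibitem{Queff} M. Queff\'elec, {\em Substitution Dynamical Systems -- Spectral Analysis}, second edition, Lecture Notes in Math., vol.~1294, Springer, Berlin, 2010.

\bibitem{Wooley} T. D. Wooley, Perturbations of Weyl sums, {\em Int. Math. Res. Not.} (2016), no.~9, 2632--2646; arXiv:1503.00294.

\end{thebibliography}

\end{document}
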